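\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\congker}{congker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\newcommand{\Fun}{{\mathbb F_1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\til}[1]{\widetilde{#1}}
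\newcommand{\triv}{\mathrm{triv}}

\title{A short proof of the valuative criteria for monoid schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the valuative criterion of Lorscheid and Ray for universally closed morphisms of monoid schemes. It uses Tychonoff's theorem once and Zorn's lemma once. Their criteria for separated and proper morphisms are false as stated, already for a monoid scheme with four points. We prove that these criteria hold as stated when the source is cancellative, and that in general the missing condition is exactly that the diagonal be affine.
\end{abstract}

\maketitle

\section*{Introduction}

The prime spectrum of a monoid has too few closed subsets to support a useful notion of closed map. Lorscheid and Ray \cite{LR} therefore attach to a monoid scheme $X$ a second space $\til X$, built from prime congruences. Their main theorem says that the valuative criteria of scheme theory hold once closedness is measured in $\til X$. In this paper we give a short proof, and we correct the statement in the two places where it fails. References to \cite{LR} are to the arXiv version.

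\subsection*{Earlier works}
Valuative criteria for monoid schemes go back to Corti\~nas, Haesemeyer, Walker and Weibel \cite[\S8]{CHWW}, who use them to define properness. Macpherson \cite{Mac} develops separatedness and properness from extension problems. An equivalence between separatedness and uniqueness of lifts, under extra hypotheses, appears in \cite[Appendix B]{Park}, so we claim no priority for the cancellative case below. For the criterion in terms of congruence spaces, we know of no proof besides the one in \cite{LR}.

Our outline is the classical one of \cite[\S7]{EGA}, which \cite{LR} also follows. The compactness argument is Hochster's patch topology \cite{Hoch}, which is applied to congruences of semirings in \cite{JRT}. The construction of valuation monoids is Chevalley's argument; cf.\ \cite[\S I.2.4]{Ogus}. Extending a congruence by means of a subgroup of units is taken from \cite[Remark 6.5]{LR}. The four-point scheme is due to Macpherson \cite[Aside 4.44]{Mac}, who noted that its diagonal is not affine.

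\subsection*{Closed, separated and proper morphisms}
We use the definitions of \cite{LR}; the space $\til X$ is constructed in section \ref{sec:cong}. Let $\varphi:Y\to X$ be a morphism of monoid schemes with diagonal $\Delta:Y\to Y\times_XY$. Then $\varphi$ is
\begin{itemize}
\item \emph{affine} (\emph{quasi-compact}) if the preimage of every affine open is affine (quasi-compact);
\item a \emph{closed immersion} if it is affine and $\Gamma S\to\Gamma\varphi^{-1}(S)$ is surjective for every affine open $S$ of $X$;
\item \emph{separated} if $\Delta$ is a closed immersion, and \emph{quasi-separated} if $\Delta$ is quasi-compact;
\item \emph{closed} if $\tilde\varphi:\til Y\to\til X$ is a closed map, and \emph{universally closed} if all its base changes are closed;
\item \emph{proper} if it is separated, universally closed and of finite type.
\end{itemize}

\subsection*{Valuative criteria}
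A submonoid $V$ of a pointed group $G$ is a \emph{valuation monoid in $G$} if it contains $t$ or $t^{-1}$ for each $t\in G^\times$. A \emph{test diagram} for $\varphi$ is a commutative square of solid arrows
\[
\begin{tikzcd}[column sep=60pt]
\MSpec G \ar[r,"\eta"] \ar[d,"\iota"'] & Y \ar[d,"\varphi"]\\
T=\MSpec V \ar[r,"\nu"'] \ar[ur,dashed,"\mu"] & X
\end{tikzcd}
\]
in which $\iota$ comes from such an inclusion $V\subseteq G$. A \emph{lift} is a morphism $\mu$ with $\mu\iota=\eta$ and $\varphi\mu=\nu$. We call $Y$ \emph{cancellative} if all its stalks are integral, as is the case for toric monoid schemes.

\begin{thmA}\label{A}
Let $\varphi:Y\to X$ be a morphism of monoid schemes.
\begin{enumerate}
\item If $\varphi$ is quasi-compact, then it is universally closed if and only if every test diagram has at least one lift.
\item $\varphi$ is separated if and only if $\Delta$ is affine and every test diagram has at most one lift.
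\item If $\varphi$ is of finite type, then it is proper if and only if $\Delta$ is affine and every test diagram has exactly one lift.
\end{enumerate}
If $Y$ is cancellative, the condition on $\Delta$ can be omitted from \textup{(2)} and \textup{(3)}.
\end{thmA}

Part (1) is \cite[Theorem 6.6]{LR}. Parts (2) and (3) differ from \cite[Theorems 7.7 and 8.2]{LR}: there, (2) asks only that $\Delta$ be quasi-compact, and (3) has no condition on $\Delta$. So we prove four of the six implications in the main theorem of \cite{LR} as printed. \emph{The other two are false} (Example \ref{ex}). Since a separated morphism has affine diagonal by definition, no weaker correction is possible.

\subsection*{Topological characterizations}
The same example refutes \cite[Theorem 7.6]{LR}, according to which a quasi-separated morphism is separated if $\im\tilde\Delta$ is closed. Under the original hypothesis, the following is what holds.

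\begin{thmA}\label{B}
For a quasi-separated morphism, the following are equivalent: $\Delta$ is universally closed; $\im\tilde\Delta$ is closed; every test diagram has at most one lift.
\end{thmA}

The characterization of closed immersions in \cite[Theorem 4.19]{LR} is correct, and we reprove it in a few lines (Theorem \ref{thm:ci}).

\subsection*{What is simpler}
To show that a map is closed, \cite[Proposition 6.1]{LR} passes to strong reductions, closed subschemes and minimal prime congruences. Lemma \ref{lem:compact} replaces all of this, and it applies to arbitrary closed subsets. In the opposite direction, a one-line computation replaces the comparison of stalks and residue fields and the characterization of valuation monoids by maximality. Radicals, congruence sheaves, vanishing closures and locally closed immersions are not needed anywhere. We use no result of \cite{LR}.

\subsection*{Content overview}
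Sections \ref{sec:prelim} and \ref{sec:cong} set up monoid schemes and congruence spaces, and section \ref{sec:ci} treats closed immersions. Section \ref{sec:val} constructs valuation monoids. The three parts of Theorem \ref{A} are proved in sections \ref{sec:uc}, \ref{sec:sep} and \ref{sec:proper}, and Theorem \ref{B} in section \ref{sec:sep}. The appendix contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pointed monoids}
Monoids are commutative with an absorbing element $0$, and morphisms and submonoids respect $0$ and $1$. A nonzero monoid $A$ has the unique maximal ideal $M_A=A-A^\times$. It is a \emph{pointed group} if $M_A=\{0\}$, and it is \emph{integral} if its nonzero elements can be cancelled. An integral monoid $A$ embeds into its pointed group of fractions $\Frac A$. We write $\Fun=\{0,1\}$.

\subsection{Monoid schemes}
We assume the definition of monoid schemes and the construction of their fibre products by gluing tensor products \cite[\S\S1--3]{CHWW}. The empty scheme counts as affine. We write $\Gamma W$ for the sections over $W$, and $D(h)=\MSpec A[h^{-1}]$ for a principal open of $\MSpec A$. The following observations are used throughout.

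\smallskip
\noindent\textbf{(P1)} \emph{A nonempty monoid scheme is affine if and only if some point lies in the closure of every point.} In $\MSpec A$, the point $M_A$ does. Conversely, an affine neighbourhood of such a point is the whole scheme.

\smallskip
\noindent\textbf{(P2)} \emph{A morphism from $\MSpec A$ factors through every open that contains the image of $M_A$.} Hence an affine open of $\MSpec B$ is principal, and an affine open of $X$ is a principal open in some member of any given affine covering. It follows that being affine, quasi-compact or a closed immersion can be checked on one affine covering of the target, and that quasi-compactness is stable under base change. A morphism of finite type is quasi-compact, since by definition the preimages of the members of some affine covering are finite unions of affine opens.

\smallskip
\noindent\textbf{(P3)} Call two affine opens $U_i=\MSpec B_i$ of $Y$ a \emph{pair of charts} if $\varphi$ maps them into a common affine open $S$ of $X$. The affine opens $U_1\times_SU_2$ cover $Y\times_XY$, and the preimage of $U_1\times_SU_2$ under $\Delta$ is $W=U_1\cap U_2$. Thus \emph{$\Delta$ is affine if and only if all these $W$ are affine, and $\varphi$ is separated if and only if, moreover, every element of $\Gamma W$ is a product $b_1b_2$ with $b_i\in B_i$.}

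\section{Congruence spaces}\label{sec:cong}

\subsection{Congruences}
A \emph{congruence} on $A$ is an equivalence relation $\fc\subseteq A\times A$ that is compatible with multiplication. Examples are equality, written $\fc_\triv$, and $\congker(f)=\{(a,b)\mid f(a)=f(b)\}$ for a morphism $f$. A congruence $\fp$ is \emph{prime} if $A/\fp$ is integral; in particular $(0,1)\notin\fp$. Its \emph{nullideal} $I_\fp=\{a\mid(a,0)\in\fp\}$ is then a prime ideal.

The set $\Cong A$ of prime congruences carries the topology generated by the sets $U_{a,b}=\{\fp\mid(a,b)\notin\fp\}$. The closure of $\{\fp\}$ is therefore $\{\fq\mid\fq\supseteq\fp\}$. A morphism $f:A\to B$ induces a pullback map $f^*:\Cong B\to\Cong A$.

\begin{lemma}\label{lem:loc}
Let $P$ be a prime ideal of $A$. Pullback is a bijection from the prime congruences on $A_P$ with nullideal $M_{A_P}$ to the prime congruences on $A$ with nullideal $P$.
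\end{lemma}

\begin{proof}
The map is well defined because $M_{A_P}$ pulls back to $P$. It is injective because $a/s$ and $b/t$ are congruent if and only if $at/1$ and $bs/1$ are. If $I_\fp=P$, then the congruence kernel of $A_P\to\Frac(A/\fp)$ is a preimage of $\fp$.
\end{proof}

\subsection{The congruence space of a monoid scheme}
Describing $\til X$ by stalks avoids all gluing.

\begin{df}
Let $\til X$ be the set of pairs $(x,\fp)$, where $x\in X$ and $\fp$ is a prime congruence on $\cO_{X,x}$ whose nullideal is the maximal ideal. Its topology is generated by the sets
\[
U^W_{a,b}=\{(x,\fp)\mid x\in W,\ (a_x,b_x)\notin\fp\},\qquad W\subseteq X\text{ open},\quad a,b\in\Gamma W.
\]
Put $\pi(x,\fp)=x$. For $\varphi:Y\to X$, put $\tilde\varphi(y,\fq)=(\varphi(y),\varphi_y^*\fq)$. This lies in $\til X$ because the stalk map $\varphi_y$ is local.
\end{df}

\begin{prop}\label{prop:space}
The assignment $X\mapsto\til X$ is a functor to topological spaces, and $\pi:\til X\to X$ is a natural continuous surjection. For $W\subseteq X$ open, $\til W$ is the open subspace $\pi^{-1}(W)$. For $X=\MSpec A$, there is a natural homeomorphism $\til X\cong\Cong A$, under which $\pi(\fp)=I_\fp$.
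\end{prop}

\begin{proof}
The preimage of $U^W_{a,b}$ under $\tilde\varphi$ is the generator given by the pullbacks of $a$ and $b$ to $\varphi^{-1}(W)$, and $\pi^{-1}(W)=U^W_{1,0}$. This gives continuity and the claim on open subsets. Functoriality and naturality are clear. The fibre $\pi^{-1}(x)$ contains the congruence kernel of the morphism $\cO_{X,x}\to\Fun$ that sends exactly the units to $1$.

For $X=\MSpec A$, Lemma \ref{lem:loc} gives a natural bijection $\til X\to\Cong A$, which takes $U^X_{a,b}$ to $U_{a,b}$. Any generator is a union of generators of the form $U^{D(h)}_{a/h^n,\,b/h^n}$, and these correspond to $U_{h,0}\cap U_{a,b}$. So the topologies agree.
\end{proof}

Thus $\til X$ is glued from the spaces $\Cong\Gamma U$ for the affine opens $U$ of $X$, which is its definition in \cite{LR}.

For a pointed group $G$ and $\eta:\MSpec G\to Y$, put $[\eta]=\tilde\eta(\fc_\triv)\in\til Y$. If $\eta$ is given on an affine open by $g:B\to G$, then $[\eta]=\congker(g)$. In a test diagram, $[\iota]$ is the trivial congruence on $V$, which is dense in $\til T$. By continuity, every morphism $\mu:T\to Y$ satisfies
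\begin{equation}\label{eq:dense}
\tilde\mu(\til T)\ \subseteq\ \overline{\{[\mu\iota]\}}.
\end{equation}

\section{Closed immersions and vanishing sets}\label{sec:ci}

A subset of $\til X$ is a \emph{vanishing set} if its intersection with $\Cong A$, for each affine open $\MSpec A$, has the form $Z(\fc)=\{\fp\mid\fp\supseteq\fc\}$ for a congruence $\fc$. The set $Z(\fc)$ is closed, and it is the image of $\Cong(A/\fc)$.

\begin{lemma}\label{lem:affine}
If $\varphi:Y\to X$ is a topological embedding and $\im\tilde\varphi$ is a vanishing set, then $\varphi$ is affine.
\end{lemma}

\begin{proof}
We may assume that $X=\MSpec A$ and $\im\tilde\varphi=Z(\fc)$. As $\pi$ is natural and surjective, $\varphi(Y)=\pi(Z(\fc))$ is the image of $\MSpec(A/\fc)$. So $\varphi(Y)$ is empty or has a point in the closure of all its points. The same then holds for $Y$, and (P1) applies.
\end{proof}

\begin{thm}\label{thm:ci}
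A morphism $\varphi:Y\to X$ is a closed immersion if and only if it is a quasi-compact topological embedding, $\cO_X\to\varphi_*\cO_Y$ is surjective, and $\im\tilde\varphi$ is a vanishing set.
\end{thm}

\begin{proof}
Over an affine open, a closed immersion has the form $\MSpec(A/\fc)\to\MSpec A$. This map is injective and every principal open of its source is the preimage of a principal open, so it is an embedding. The other conditions are clear.

Conversely, $\varphi$ is affine by Lemma \ref{lem:affine}. For a nonempty affine open $S$, the map $\Gamma S\to\Gamma\varphi^{-1}(S)$ is the stalk of $\cO_X\to\varphi_*\cO_Y$ at the closed point of $S$, so it is surjective.
\end{proof}

\section{Valuation monoids}\label{sec:val}

\begin{lemma}\label{lem:dom}
Let $R$ be a submonoid of a pointed group $G$. There is a valuation monoid $V$ in $G$ that \emph{dominates} $R$, meaning that $R\subseteq V$ and $M_V\cap R=M_R$.
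\end{lemma}

\begin{proof}
By Zorn's lemma, there is a submonoid $V\supseteq R$ of $G$ that is maximal subject to $1\notin M_RV$. This condition says that $V$ dominates $R$. Suppose that $V$ contains neither $t$ nor $t^{-1}$. By maximality, $mt^i=1=nt^{-j}$ for some $m,n\in M_RV$ and $i,j\geq0$. Both exponents are positive since $1\notin M_RV$. But then $1=m^jn^i\in M_RV$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $g:A\to G$ be a morphism to a pointed group, and let $\fp\in\Cong A$ contain $\congker(g)$. Then there are a valuation monoid $V\supseteq g(A)$ in $G$ and $\fv\in\Cong V$ with $g^*\fv=\fp$.
\end{lemma}

\begin{proof}
Since $\fp$ descends to $g(A)$, we may assume $A\subseteq G$. By Lemma \ref{lem:loc}, we may replace $A$ by its localization at $I_\fp$, so that $I_\fp=M_A$. The classes of $\fp$ are now $M_A$ and the cosets of a subgroup $H$ of $A^\times$, namely the class of $1$.

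Choose $V$ dominating $A$. Let $\fv$ be the congruence whose classes are $M_V$ and the cosets of $H$ in $V^\times$. It is prime because $V/\fv$ is a pointed group, and it restricts to $\fp$ because $M_V\cap A=M_A$.
\end{proof}

\section{Universally closed morphisms}\label{sec:uc}

\subsection{Closures of images}

\begin{lemma}\label{lem:compact}
Let $f:A\to B$ be a morphism, let $Z\subseteq\Cong B$ be closed, and let $\fp$ lie in the closure of $f^*(Z)$. Then $f^*\fz\subseteq\fp$ for some $\fz\in Z$.
\end{lemma}

\begin{proof}
View $\Cong B$ as a subset of the compact product space $\{0,1\}^{B\times B}$. Each instance of an axiom for prime congruences involves finitely many coordinates, so this subset is closed, hence compact. In the induced topology the sets $U_{b,b'}$ are open and closed, so $Z$ is closed too. The closed sets
\[
Z\cap U_{f(a),f(a')},\qquad (a,a')\notin\fp,
\]
have the finite intersection property, because each finite intersection of the corresponding $U_{a,a'}$ is a neighbourhood of $\fp$ and so meets $f^*(Z)$. Any common point $\fz$ satisfies $f^*\fz\subseteq\fp$.
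\end{proof}

\subsection{The valuative criterion}

\begin{thm}\label{thm:uc}
A quasi-compact morphism $\varphi:Y\to X$ is universally closed if and only if every test diagram has a lift.
\end{thm}

\begin{proof}
Assume that lifts exist. This property and quasi-compactness pass to base changes, so it suffices to show that $\tilde\varphi$ is closed. Let $Z\subseteq\til Y$ be closed and let $\fp$ lie in the closure of $\tilde\varphi(Z)$. Choose an affine open $\MSpec A$ of $X$ with $\fp\in\Cong A$. Its preimage is a finite union of affine opens. For one of them, given by $f:A\to B$, the point $\fp$ lies in the closure of $f^*(Z\cap\Cong B)$. Lemma \ref{lem:compact} yields $\fz\in Z\cap\Cong B$ with $f^*\fz\subseteq\fp$.

Let $G=\Frac(B/\fz)$. The map $B\to G$ defines $\eta:\MSpec G\to Y$ with $[\eta]=\fz$, and the composite $A\to G$ has congruence kernel $f^*\fz$. Lemma \ref{lem:ext} completes $\eta$ to a test diagram with a point $\fv\in\til T$ such that $\tilde\nu(\fv)=\fp$. Let $\mu$ be a lift. Then $\tilde\mu(\fv)\in Z$ by \eqref{eq:dense}, and so $\fp=\tilde\varphi(\tilde\mu(\fv))\in\tilde\varphi(Z)$.

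Conversely, let $\varphi$ be universally closed and consider a test diagram. After base change along $\nu$, we may assume that $X=T$ and $\nu=\mathrm{id}$. The image of $\overline{\{[\eta]\}}$ is closed and contains the dense point $[\iota]$, so it is all of $\til T$. Hence some $\fq\in\overline{\{[\eta]\}}$ lies over the point $M_V$ of $T$. Choose an affine open $\MSpec B$ of $Y$ with $\fq\in\Cong B$. Then $[\eta]\in\Cong B$ too, so $\varphi$ and $\eta$ give morphisms
\[
V\xrightarrow{\ f\ }B\xrightarrow{\ g\ }G
\]
such that $gf$ is the inclusion, $\congker(g)\subseteq\fq$ and $f(M_V)\subseteq I_\fq$.

If $g(b)\notin V$ for some $b\in B$, then $m=g(b)^{-1}$ lies in $M_V$. So $f(m)b$ is congruent modulo $\fq$ both to $1$ and to $0$, which is impossible. Thus $g(B)\subseteq V$, and $g:B\to V$ defines a lift.
\end{proof}

\section{Separated morphisms}\label{sec:sep}

\subsection{The image of the diagonal}
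The next result contains Theorem \ref{B}.

\begin{thm}\label{thm:diag}
For $\varphi:Y\to X$, consider the conditions
\begin{enumerate}
\item $\Delta$ is universally closed;
\item $\im\tilde\Delta$ is closed;
\item every test diagram for $\varphi$ has at most one lift.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\varphi$ is quasi-separated, then $(3)\Rightarrow(1)$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), let $\mu_1,\mu_2$ be lifts of one test diagram, and put $\mu=(\mu_1,\mu_2):T\to Y\times_XY$. Since $\mu\iota=\Delta\eta$, \eqref{eq:dense} gives $\tilde\mu(\til T)\subseteq\im\tilde\Delta$. Applying $\pi$, we get $\mu(M_V)\in\Delta(Y)$, so $\mu_1(M_V)=\mu_2(M_V)$. By (P2), both lifts factor through one affine open $\MSpec B$. The two maps $B\to V$ agree in $G$, so they are equal.

Assume (3). A test diagram for $\Delta$ amounts to a test diagram for $\varphi$ together with two lifts. These coincide, and their common value is a lift of the diagram for $\Delta$. If $\Delta$ is quasi-compact, Theorem \ref{thm:uc} gives (1).
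\end{proof}

\subsection{The valuative criterion}

\begin{thm}\label{thm:sep}
A morphism $\varphi:Y\to X$ is separated if and only if $\Delta$ is affine and every test diagram has at most one lift. If $Y$ is cancellative, then the second condition implies the first.
\end{thm}

\begin{proof}
If $\varphi$ is separated, then $\Delta$ is affine and $\im\tilde\Delta$ is closed by Theorem \ref{thm:ci}. So lifts are unique by Theorem \ref{thm:diag}.

Now assume that lifts are unique. Let $U_i=\MSpec B_i$ be a pair of charts over $S$ with $W=U_1\cap U_2\neq\emptyset$. Given a pointed group $G$ and $\eta:\MSpec G\to W$, let $R\subseteq G$ be the submonoid generated by the images of $B_1$ and $B_2$, and choose $V$ dominating $R$ by Lemma \ref{lem:dom}. The maps $B_i\to V$ agree on $\Gamma S$, since they do so in $G$. They therefore define two lifts $T\to U_i\subseteq Y$ of one test diagram. These are equal, so $\eta$ extends to a morphism $\mu:T\to W$. We apply this to two choices of $\eta$.

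Suppose that $W=\MSpec B$ is affine. By (P2), $B=B_1[h^{-1}]$ for some $h\in B_1$. Let $\eta$ be given by the quotient map $B\to G=B^\times\cup\{0\}$, which sends $M_B$ to $0$. This surjection factors through $V$, so $V=G$. As $V$ dominates $R$, the monoid $R$ is a pointed group. Hence $hb_1b_2$ maps to $1\in G$ for some $b_i\in B_i$, which means that $h^{-1}=b_1b_2$ in $B$. So every element of $B$ is such a product. By (P3), $\varphi$ is separated if $\Delta$ is affine.

Suppose instead that $Y$ is cancellative. Then $B_1$ is integral, being the stalk at the closed point of $U_1$, and $W$ contains the generic point of $U_1$. Let $\eta$ be given by the stalk $G=\Frac B_1$ at this point. The point $\mu(M_V)\in W$ is the prime ideal $Q=B_1\cap M_R$ of $B_1$. For any $P\in W$, the stalk $(B_1)_P\subseteq G$ contains the images of both $B_1$ and $B_2$, so it contains $R$. The elements of $P$ are not invertible in $(B_1)_P$, hence not in $R$, and so $P\subseteq Q$. By (P1), $W$ is affine. Thus $\Delta$ is affine.
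\end{proof}

\subsection{Topological characterization}

\begin{cor}\label{cor:top}
A morphism $\varphi:Y\to X$ is separated if and only if $\im\tilde\Delta$ is a vanishing set. If $\Delta$ is affine or $Y$ is cancellative, it suffices that $\im\tilde\Delta$ be closed.
\end{cor}

\begin{proof}
Necessity is part of Theorem \ref{thm:ci}. The second claim follows from Theorems \ref{thm:diag} and \ref{thm:sep}. Finally, $\Delta$ has a continuous left inverse, so it is a topological embedding. If $\im\tilde\Delta$ is a vanishing set, then it is closed, and $\Delta$ is affine by Lemma \ref{lem:affine}.
\end{proof}

\section{Proper morphisms}\label{sec:proper}

\begin{thm}
A morphism $\varphi:Y\to X$ of finite type is proper if and only if $\Delta$ is affine and every test diagram has exactly one lift. If $Y$ is cancellative, the condition on $\Delta$ can be omitted.
\end{thm}

\begin{proof}
Since $\varphi$ is quasi-compact, this is the conjunction of Theorems \ref{thm:uc} and \ref{thm:sep}.
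\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{rem}
One could instead change the definition and call $\varphi$ separated when $\im\tilde\Delta$ is closed. By Theorems \ref{thm:uc} and \ref{thm:diag}, the main theorem of \cite{LR} then holds word for word, provided that the morphism in the criterion for properness is quasi-separated. This proviso is automatic if $Y$ has finitely many points. It cannot be dropped in general, as the next example shows.
\end{rem}

\appendix
\section{Why the condition on the diagonal is needed}

\begin{ex}\label{ex}
Let $I$ be a set with at least two elements. Let $A=\{0,1\}\cup\{e_i\mid i\in I\}$, with $e_i^2=e_i$ and $e_ie_j=0$ for $i\neq j$, and put $X=\MSpec A$. The opens $D(e_i)\cong\MSpec\Fun$ are distinct points, so their union $W$ is discrete. By (P1), $W$ is not affine. Glue two copies $U_1,U_2$ of $X$ along $W$ to obtain a morphism $\varphi:Y\to X$ of finite type. Since $U_1\cap U_2=W$, it is \emph{neither separated nor proper}.

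Nevertheless, \emph{every test diagram has exactly one lift}. The only idempotents of a pointed group $G$ are $0$ and $1$, so every morphism $A\to G$ takes values in $\Fun$. By (P2), the maps $Y(\Fun)\to Y(V)$ and $Y(\Fun)\to Y(G)$ are therefore surjective. They are injective because $\Fun\to G$ has a retraction. Hence $Y(V)\to Y(G)$ is bijective, and so is $X(V)\to X(G)$ for the same reason. This proves the claim.

If $I$ has two elements, then $A=\Fun\times\Fun$ and $Y$ is Macpherson's scheme. It has four points, so $\varphi$ is quasi-separated, and $\im\tilde\Delta$ is closed by Theorem \ref{thm:diag}. The same conclusions hold for $Y\to\MSpec\Fun$. This contradicts Theorems 7.6, 7.7 and 8.2 of \cite{LR}. The step that fails there is Lemma 7.3, which asserts that the closure of $\im\tilde\Delta$ is a vanishing set; by Corollary \ref{cor:top}, it is not one here.

If $I$ is infinite, then $\im\tilde\Delta$ is not even closed. Indeed, it meets the congruence space $\Cong A$ of $U_1\times_XU_2\cong X$ in the infinite discrete subspace $\til W$. This cannot be closed, since $\Cong A$ is quasi-compact by the proof of Lemma \ref{lem:compact}.
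\end{ex}

\end{document}
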